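\documentclass{amsart}
\usepackage{amsmath,amssymb}
\parskip\medskipamount

\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\n{{\mathfrak n}}
\newcommand\borel{{\mathfrak b}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Res{\operatorname*{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Residues and KZB equations]
{A residue proof of the integral formula\\
for solutions of the Knizhnik-Zamolodchikov-Bernard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the integral formula for solutions of the
Knizhnik-Zamolodchikov-Bernard equations by an induction on the number of
integration variables, whose only step is the computation of a residue.
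\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short and elementary proof of the integral formula for
solutions of the Knizhnik-Zamolodchikov-Bernard (KZB) equations,
Theorem~3.12 of Kuroki and Takebe \cite{KT}. The simple Lie algebra, the
complex highest weights, the number of points and the non-critical level are
as general as they are there.

The KZB equations \cite{B}, \cite{FW} are the genus one counterpart of the
Knizhnik-Zamolodchikov equations \cite{KZ}. They consist of one equation for
each marked point and a heat equation for the modulus of the curve. In genus
zero, integral solutions for general Lie algebras are due to Schechtman and
Varchenko \cite{SV}. See \cite{BaF} and \cite{FFR} for their relation to the
Bethe Ansatz.

In genus one, three lines of work are close to ours. The first uses free
fields. Bernard and Felder \cite{BeF} treated $sl(2)$ in this way, and
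\cite{KT} treats the general case. That proof needs the Wakimoto realization,
screening currents, the derivation of the KZB equations from conformal
blocks, and the evaluation of traces over boson and ghost Fock spaces. The
second uses logarithmic forms. Felder and Varchenko \cite{FV} announced the
formula and reduced it to an identity for the integrand, their Proposition~9,
deferring the proofs. The integrand is studied further in \cite{FRV}. The
third comes from string amplitudes \cite{MS}, \cite{GKS}, \cite{KR}, where
differential equations for integrals of the same products of theta functions
are derived by partial integration and repeated use of the Fay identity.

We follow \cite{FV} in proving an identity for the integrand;
Corollary~\ref{off-shell} is a version of their Proposition~9. Three
observations make the proof short. First, the identity behind the heat
equation extends from highest weight vectors to arbitrary weight vectors, at
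the price of one explicit term, and the extended identity reproduces itself
when we take a residue at a marked point. Second, no other pole has to be
examined if all integration variables are translated together. Third, the
equations for the marked points follow from the heat identity on shifting a
point by a period. The only inputs are the invariance of the Casimir tensor
and the basic properties of the theta function. We have not found the extended
identity (Proposition~\ref{key}) in the literature. The recursive structure of
the residues of the integrand is known from \cite{SV} and \cite{FRV}, and the
device of attaching an independent parameter to each integration variable is
found in \cite{FRV} and \cite{MS}.

Section~\ref{kzb} states the equations, and Section~\ref{weight} introduces
the integrand. In Section~\ref{solutions} we prove the extended identity and
deduce the integral formula (Theorem~\ref{main}). The translation into the
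notation of \cite{KT} is in Section~\ref{comparison}, where we also correct two
signs in the equations as printed there. The statement on $N$-point functions
of Wakimoto modules through which \cite{KT} passes (its Theorem~3.4) is neither
used nor reproved. Appendix~\ref{theta} defines the functions $\theta$,
$\zeta$, $\chi$, $F$, $\dot F$ and lists their properties.

\section{The KZB equations}
\label{kzb}

Here we fix the notation and put the heat equation into a normally ordered
form.

\subsection{Notations for the Lie algebra}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a finite dimensional complex simple Lie
algebra with roots $\Delta$ and positive roots $\Delta_+$, and put
$\borel_+=\h\oplus\n_+$. A non-degenerate invariant form $(\cdot|\cdot)$
identifies $\h^*$ with $\h$. Choose an orthonormal basis $\{H_r\}$ of $\h$ and
root vectors with $(e_\alpha|e_{-\alpha})=1$, so that
$[e_\alpha,e_{-\alpha}]=\alpha\in\h$. Put $\Omega_0=\sum_rH_r\otimes H_r$.

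If $\gamma$ is a simple root and $f=e_{-\gamma}$, we have the standard identity
\begin{equation}
 \sum_{\beta\in\Delta_+}
 \bigl([f,e_{-\beta}]\otimes e_\beta+e_{-\beta}\otimes[f,e_\beta]\bigr)
 =-f\otimes\gamma .
\label{casimir}
\end{equation}
Indeed, since $[f,\n_+]\subset\borel_+$, this is the $\n_-\otimes\borel_+$
component of
$[f\otimes1+1\otimes f,\
\Omega_0+\sum_{\alpha\in\Delta}e_\alpha\otimes e_{-\alpha}]=0$.

\subsection{The equations}

Let $\operatorname{Re}\tau<0$ and $\Lambda=2\pi i\Z+\tau\Z$. Let
$z_1,\dots,z_N\in\C$ be distinct modulo $\Lambda$, and let $H\in\h$. We write
$\partial_\xi$ for the derivative in $H$ along $\xi\in\h$, and
$\nabla^2=\sum_r\partial_{H_r}^2$. Superscripts indicate tensor factors. Put
\begin{align*}
 r(x)&=\zeta(x)\,\Omega_0
   +\sum_{\alpha\in\Delta}F(x,\alpha(H))\,e_\alpha\otimes e_{-\alpha},\\
 s(x)&=\tfrac12\bigl(\zeta(x)^2+\zeta'(x)\bigr)\Omega_0
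   +\sum_{\alpha\in\Delta}\dot F(x,\alpha(H))\,e_\alpha\otimes e_{-\alpha}.
\end{align*}
The tensor $s(x)$ is regular at $x=0$. Fix $\kappa\in\C^\times$. The
{\em KZB equations} for a function $\Psi(z,\tau,H)$ with values in the zero
weight space of a tensor product of $N$ $\g$-modules are
\begin{alignat}{2}
 \kappa\,\partial_{z_a}\Psi&=K_{z_a}\Psi,\qquad&
 K_{z_a}&=\sum_rH_r^{(a)}\partial_{H_r}+\sum_{b\ne a}r^{(ab)}(z_a-z_b),
\label{kzb-z}\\
 \kappa\,\partial_\tau\Psi&=K_\tau\Psi,&
 K_\tau&=\tfrac12\nabla^2+\tfrac12\sum_{a,b=1}^Ns^{(ab)}(z_a-z_b).
\label{kzb-heat}
\end{alignat}
We shall work with the operator
\begin{equation}
 S=\sum_{a<b}\chi(z_a-z_b)\,\Omega_0^{(ab)}
  +\sum_{a,b=1}^N\sum_{\beta\in\Delta_+}
   \dot F(z_b-z_a,\beta(H))\,e_{-\beta}^{(a)}e_\beta^{(b)} .
\label{def:S}
\end{equation}

\begin{lem}
\label{lem:S}
{\rm(i)} On the zero weight space, $K_\tau=\frac12\nabla^2+S$.

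{\rm(ii)} The shift $z_a\mapsto z_a+\tau$ turns $S$ into
\[
 e^{-H^{(a)}}\Bigl(S-\sum_{b\ne a}
 \bigl(r^{(ab)}(z_a-z_b)-\tfrac12\Omega_0^{(ab)}\bigr)\Bigr)e^{H^{(a)}} .
\]
\end{lem}

\begin{proof}
(i) The difference $\frac12(\zeta^2+\zeta')-\chi$ is independent of $x$,
$\chi$ is even, $\chi(0)=0$, and $\dot F(-x,-c)=\dot F(x,c)$. Hence
$K_\tau-\frac12\nabla^2-S$ is a linear combination of
$\sum_{a,b}\Omega_0^{(ab)}$ and the operators
$\sum_a[e_\beta,e_{-\beta}]^{(a)}$. All of these kill vectors of weight zero.

(ii) The part of $S$ which depends on $z_a$ is
\[
 \sum_{b\ne a}\Bigl(\chi(z_a-z_b)\Omega_0^{(ab)}+
 \sum_{\alpha\in\Delta}\dot F(z_a-z_b,\alpha(H))\,
 e_\alpha^{(a)}e_{-\alpha}^{(b)}\Bigr),
\]
and the rest commutes with $H^{(a)}$. Now apply \eqref{shift:zeta} and
\eqref{shift:F}.
\end{proof}

All our formulae are meromorphic in $H$. In proving them we may therefore
assume that $\beta(H)\notin\Lambda$ for every non-empty sum $\beta$ of positive
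roots.

\section{Weight functions}
\label{weight}

This section introduces the vector valued part of the integrand and computes
its residues.

\subsection{Definition and residues}

Let $J$ be a finite set of labels, disjoint from the labels $1,\dots,N$ of the
marked points. To each $j\in J$ attach two complex variables $t_j,c_j$ and an
element $X_j\in\n_-$. The letters $a,b$ denote marked points, $j,k$ denote
elements of $J$, and $p,q$ denote labels of either kind. Put
\[
 x_a=z_a,\qquad x_j=t_j,\qquad D_a=0,\qquad D_j=\partial/\partial c_j .
\]

An {\em arrangement} $T=(T_1,\dots,T_N)$ of $J$ is a sequence of $N$ words,
possibly empty, which together contain each element of $J$ exactly once. Put
$\bar T_a=T_a\cup\{a\}$. For a letter $j$ of $T_a$, let $j^+$ be the next
letter, or $a$ if $j$ is the last one. Let $c_{\le j}$ be the sum of the $c_k$
over the letters of $T_a$ up to and including $j$. The {\em weight function} is
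\begin{equation}
 W_J=\sum_TW_TX_T\in U(\n_-)^{\otimes N},\qquad
 W_T=\prod_{j\in J}F(t_j-x_{j^+},c_{\le j}),
\label{def:W}
\end{equation}
where the $a$-th tensor factor of $X_T$ is $X_{j_1}\cdots X_{j_m}$ if
$T_a=(j_1,\dots,j_m)$. In particular $W_\emptyset=1$.

\begin{lem}
\label{lem:W}
{\rm(i)} $W_T$ has period $2\pi i$ in each $t_j$, and is multiplied by
$e^{-c_j}$ under $t_j\mapsto t_j+\tau$. For each $a$, it is invariant under a
common translation of the $x_p$, $p\in\bar T_a$.

{\rm(ii)} $\partial_\tau W_T=\sum_j\partial_{t_j}D_jW_T$.

{\rm(iii)} Put $J'=J\smallsetminus\{j\}$. The poles of $W_J$ along $t_j=z_a$
and $t_j=t_k$ are at most simple, and
\begin{align}
 \Res_{t_j=z_a}W_J&=W_{J'}\,X_j^{(a)},
\label{res:z}\\
 \Res_{t_j=t_k}W_J&=W_{J'}\big|_{X_k\mapsto[X_j,X_k],\ c_k\mapsto c_j+c_k}.
\label{res:t}
\end{align}
\end{lem}

\begin{proof}
(i) Under $t_j\mapsto t_j+\tau$ the factor of $j$ is multiplied by
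$e^{-c_{\le j}}$, and the factor of the preceding letter, if there is one, by
$e^{c_{\le j}-c_j}$. The other statements are clear.

(ii) It suffices to consider one word, whose letters we number $1,\dots,m$. In
the variables $y_j=t_j-x_{j^+}$ and $u_j=c_{\le j}$ we have
$D_j=\sum_{k\ge j}\partial_{u_k}$ and
$\sum_{j\le k}\partial_{t_j}=\partial_{y_k}$. Thus
$\sum_j\partial_{t_j}D_j=\sum_k\partial_{y_k}\partial_{u_k}$, and
\eqref{heat:F} applies.

(iii) Recall that $F(x,c)-1/x$ is regular at $x=0$. The pole at $t_j=z_a$ comes
from the arrangements in which $T_a$ ends with $j$. The pole at $t_j=t_k$ comes
from those in which $j$ and $k$ are adjacent, with sign $+$ for the order $j,k$
and sign $-$ for the order $k,j$. In each case the remaining factors form the
stated term for the arrangement with $j$ deleted.
\end{proof}

The residue \eqref{res:z} does not contain $c_j$. Consequently
\begin{equation}
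 D_jW_J\text{ is regular along }t_j=z_a .
\label{regular}
\end{equation}

\subsection{An additional point}

From now on each $j\in J$ carries a simple root $\gamma_j$, repetitions being
allowed, and $X_j=f_j:=e_{-\gamma_j}$. We write $f_T$ for $X_T$. {\em In every
formula we set $c_j=\gamma_j(H)$ after the derivatives $D_j$ have been taken.}

For $X\in\n_-$ of weight $-\beta$, adjoin to $J$ a new label $0$ with $X_0=X$.
By \eqref{regular} we may define
\begin{equation}
 B_{J,b}(X)=D_0W_{J\cup\{0\}}\big|_{t_0=z_b,\ c_0=\beta(H)},
\label{def:B}
\end{equation}
and we extend this linearly to all $X\in\n_-$. As a function of the $t_j$, it
has the same multipliers as $W_J$, and its poles lie on the same hyperplanes
$t_j\equiv z_a$, $t_j\equiv t_k \pmod\Lambda$.

\begin{lem}
\label{lem:B}
The pole of $B_{J,b}(X)$ along $t_j=z_a$ is at most simple, and
\[
 \Res_{t_j=z_a}B_{J,b}(X)
 =B_{J',b}(X)\,f_j^{(a)}+\delta_{ab}\,B_{J',a}([f_j,X]).
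\]
\end{lem}

\begin{proof}
Let $T$ be an arrangement of $J\cup\{0\}$. At a generic point of
$\{t_0=z_b,\ t_j=z_a\}$, a factor of $W_T$ is singular only if its first
argument is $t_0-z_b$, or $t_j-z_a$, or, when $a=b$, $\pm(t_j-t_0)$. In each
term of the Leibniz expansion of $D_0W_T$, one factor $F$ depending on $c_0$ is
replaced by $\dot F$, which is regular at the origin.

If the argument $t_0-z_b$ occurs, its factor is the only one depending on
$c_0$. The arguments $t_j-z_a$ and $\pm(t_j-t_0)$ occur together only if $T_a$
ends with $0,j$, and then their factors are the only two depending on $c_0$.
Therefore
\[
 D_0W_{J\cup\{0\}}=\frac{P}{t_j-z_a}+\delta_{ab}\frac{Q}{t_j-t_0}
\]
with $P$ and $Q$ holomorphic near our point. After setting $t_0=z_b$ the pole is
at most simple, with residue $P+\delta_{ab}Q$. The values of $P$ and $Q$ are
found by applying $D_0$ to \eqref{res:z} and \eqref{res:t} for the set
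$J\cup\{0\}$.
\end{proof}

\section{Solutions from weight functions}
\label{solutions}

We now compute the action of $S$ on the weight function and deduce the integral
formula.

\subsection{The identity for arbitrary weight vectors}

Let $v=v_1\otimes\dots\otimes v_N$, where $v_a$ is any vector of weight
$\lambda_a$ in any $\g$-module. For the moment there is no condition on the
weights. Put $\mu_a=\lambda_a$, $\mu_j=-\gamma_j$ and, for $p\ne q$,
\begin{equation}
 L_{pq}=L_{qp}
 =\chi(x_p-x_q)-\zeta(x_p-x_q)(D_p-D_q)+\tfrac12(D_p-D_q)^2 .
\label{def:L}
\end{equation}
By \eqref{shift:zeta}, the expression $\chi(x)-\zeta(x)D+\frac12D^2$ is
invariant under $(x,D)\mapsto(x+\tau,D-1)$. Since
$D_j\circ e^{-c_j}=e^{-c_j}(D_j-1)$, it follows that
\begin{equation}
 L_{pq}W_T\text{ has the same multipliers in each $t_j$ as }W_T .
\label{mult:L}
\end{equation}
Writing $\sum_{p<q}$ for a sum over unordered pairs of distinct labels, define
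\[
 A_J(v)=\sum_{p<q}(\mu_p|\mu_q)\,L_{pq}W_J\,v,\qquad
 R_J(v)=\sum_{b=1}^N\sum_{\beta\in\Delta_+}
        B_{J,b}(e_{-\beta})\,e_\beta^{(b)}v .
\]

\begin{prop}
\label{key}
For every such $v$ we have $S\,W_J\,v=A_J(v)+R_J(v)$.
\end{prop}

\begin{proof}
We use induction on $|J|$. For $J=\emptyset$ the statement is the definition
\eqref{def:S}, because
$B_{\emptyset,b}(e_{-\beta})=\sum_a\dot F(z_b-z_a,\beta(H))e_{-\beta}^{(a)}$.

Let $J\ne\emptyset$ and $E(t)=SW_Jv-A_J(v)-R_J(v)$. Fix $j$ and $a$, and put
$v'=f_j^{(a)}v$; its $a$-th factor has weight $\mu_a+\mu_j$. We claim that the
three terms of $E$ have at most simple poles along $t_j=z_a$, with residues
\begin{align}
 \Res_{t_j=z_a}SW_Jv&=SW_{J'}v',
\label{r1}\\
 \Res_{t_j=z_a}A_J(v)&=A_{J'}(v')+(\gamma_j|\lambda_a)\,B_{J',a}(f_j)\,v,
\label{r2}\\
 \Res_{t_j=z_a}R_J(v)&=R_{J'}(v')-(\gamma_j|\lambda_a)\,B_{J',a}(f_j)\,v.
\label{r3}
\end{align}

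Formula \eqref{r1} is \eqref{res:z}.

For \eqref{r2}, consider first the pairs $\{p,q\}\ne\{j,a\}$. The coefficients
of $L_{pq}$ are then regular at $t_j=z_a$. On the residue $W_{J'}v'$, which does
not contain $c_j$, the operator $L_{jq}$ acts as $L_{aq}$. So these pairs
contribute $A_{J'}(v')$. The remaining pair gives
\[
 -(\gamma_j|\lambda_a)
 \bigl(\chi(t_j-z_a)-\zeta(t_j-z_a)D_j+\tfrac12D_j^2\bigr)W_Jv .
\]
By $\chi(0)=0$ and \eqref{regular}, only the middle term has a pole. The pole is
simple, and its residue is
$(\gamma_j|\lambda_a)D_jW_J|_{t_j=z_a}v=(\gamma_j|\lambda_a)B_{J',a}(f_j)v$.

For \eqref{r3}, apply Lemma~\ref{lem:B} and move $f_j^{(a)}$ to the right of
$e_\beta^{(b)}$. The result is
\[
 R_{J'}(v')+\sum_{\beta\in\Delta_+}
 \Bigl(B_{J',a}([f_j,e_{-\beta}])\,e_\beta^{(a)}
      +B_{J',a}(e_{-\beta})\,[f_j,e_\beta]^{(a)}\Bigr)v .
\]
By \eqref{casimir} the sum equals $-B_{J',a}(f_j)\gamma_j^{(a)}v$, which proves
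the claim.

The extra terms in \eqref{r2} and \eqref{r3} cancel. By the induction hypothesis
for $v'$, the function $E$ is therefore regular along every hyperplane $t_j=z_a$.

Now fix $t$ such that the $t_j$ are distinct modulo $\Lambda$, and so are the
$N|J|$ numbers $z_a-t_j$. Put $\varphi(u)=E((t_j+u)_{j\in J})$. By
Lemma~\ref{lem:W}(i), \eqref{def:B} and \eqref{mult:L},
\[
 \varphi(u+2\pi i)=\varphi(u),\qquad
 \varphi(u+\tau)=e^{-\sum_j\gamma_j(H)}\varphi(u).
\]
The differences $t_j-t_k$ do not move with $u$, so the only possible poles of
$\varphi$ are the points $z_a-t_j$ and their translates by $\Lambda$. We have
just excluded the former, and quasi-periodicity excludes the latter. Hence
$\varphi=0$ by Lemma~\ref{liouville}, and $E=0$.
\end{proof}

For $N=|J|=1$ and a highest weight vector $v$, the proposition reduces to a known
identity for $F$; see \cite{MS} and Section~2.1 of \cite{GKS}.

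\subsection{Highest weight vectors}

From now on $v_a$ is the highest weight vector of the Verma module
$M_{\lambda_a}$, and
\begin{equation}
 \sum_a\lambda_a=\sum_j\gamma_j,\qquad\text{that is,}\qquad\sum_p\mu_p=0 .
\label{neutral}
\end{equation}
Thus $Wv:=W_Jv$ has weight zero. Put
\[
 Y=\sum_{p<q}(\mu_p|\mu_q)\chi(x_p-x_q),\qquad
 Z_p=\sum_{q\ne p}(\mu_p|\mu_q)\zeta(x_p-x_q).
\]

\begin{cor}
\label{off-shell}
We have
\begin{align}
 K_\tau Wv&=\Bigl(Y-\sum_jZ_jD_j\Bigr)Wv,
\label{off:heat}\\
 K_{z_a}Wv&=\sum_T\sum_{p\in\bar T_a}Z_p\,W_Tf_Tv .
\label{off:z}
\end{align}
\end{cor}

\begin{proof}
Since $R_J(v)=0$, Proposition~\ref{key} reads
\begin{equation}
 S\,Wv=\sum_T\sum_{p<q}(\mu_p|\mu_q)\,L_{pq}W_T\,f_Tv .
\label{hw}
\end{equation}
The chain rule gives
\begin{equation}
 \partial_\xi W_T=-\sum_q(\xi|\mu_q)D_qW_T,\qquad
 \nabla^2W_T=\sum_{p,q}(\mu_p|\mu_q)D_pD_qW_T .
\label{chain}
\end{equation}
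In view of \eqref{neutral}, the three terms of \eqref{def:L} contribute $Y$,
$-\sum_jZ_jD_j$ and $-\frac12\nabla^2$ to the right hand side of \eqref{hw}.
With Lemma~\ref{lem:S}(i) this proves \eqref{off:heat}.

Next replace $z_a$ by $z_a+\tau$ in \eqref{hw}. In the term of $T$, regard this
as the translation of all $x_p$, $p\in\bar T_a$, by $\tau$, combined with the
translation of all $t_j$, $j\in T_a$, by $-\tau$. The first translation fixes
$W_T$. It changes $L_{pq}$ only if exactly one of the labels, say $p$, lies in
$\bar T_a$, and then it adds $-\zeta(x_p-x_q)+D_p-D_q+\frac12$. By
\eqref{mult:L}, the second multiplies the term by
$\exp\sum_{j\in T_a}\gamma_j(H)$, which is the eigenvalue of
$e^{\lambda_a(H)-H^{(a)}}$ on $f_Tv$.

On the left hand side $Wv$ becomes $e^{\lambda_a(H)-H^{(a)}}Wv$, and $S$ changes
as in Lemma~\ref{lem:S}(ii). Cancel $e^{\lambda_a(H)-H^{(a)}}$ on both sides and
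subtract the result from \eqref{hw}. We obtain
\begin{multline*}
 \sum_{b\ne a}\bigl(r^{(ab)}(z_a-z_b)-\tfrac12\Omega_0^{(ab)}\bigr)Wv\\
 =\sum_T\sum_{p\in\bar T_a,\ q\notin\bar T_a}(\mu_p|\mu_q)
  \bigl(\zeta(x_p-x_q)-D_p+D_q-\tfrac12\bigr)W_Tf_Tv .
\end{multline*}
The $b$-th factor of $f_Tv$ has weight $\sum_{q\in\bar T_b}\mu_q$, so the terms
with $\frac12$ cancel. The remaining summand is antisymmetric in $p,q$, so we may
let $q$ run over all labels other than $p$. By \eqref{neutral} and \eqref{chain},
\[
 \sum_{b\ne a}r^{(ab)}(z_a-z_b)\,Wv
 =\sum_T\sum_{p\in\bar T_a}(Z_p-\partial_{\mu_p})W_T\,f_Tv .
\]
This is \eqref{off:z}, because $\sum_rH_r^{(a)}\partial_{H_r}$ acts on the term of
$T$ as $\sum_{p\in\bar T_a}\partial_{\mu_p}$.
\end{proof}

\subsection{The integral formula}

For $\nu\in\h^*$ define the multi-valued function
\begin{equation}
 \Phi=\exp\Bigl(\nu(H)+\frac{(\nu|\nu)}{2\kappa}\tau
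       +\frac1\kappa\sum_p(\nu|\mu_p)x_p\Bigr)
      \prod_{p<q}\theta(x_p-x_q)^{(\mu_p|\mu_q)/\kappa}.
\label{def:Phi}
\end{equation}
Taking logarithmic derivatives, we find
\begin{equation}
 \kappa\,\partial_{x_p}\Phi=(\partial_{\mu_p}+Z_p)\Phi,\qquad
 \kappa\,\partial_\tau\Phi=\bigl(\tfrac12\nabla^2+Y\bigr)\Phi .
\label{abelian}
\end{equation}

\begin{lem}
\label{exact}
For each of the variables $y=z_1,\dots,z_N,\tau$,
\[
 (\kappa\,\partial_y-K_y)(\Phi\,Wv)
 =\kappa\sum_j\partial_{t_j}(\Phi\,G_{y,j}),
\]
where $G_{\tau,j}=D_jWv$ and $G_{z_a,j}=-\sum_{T:\,j\in T_a}W_Tf_Tv$.
\end{lem}

\begin{proof}
By \eqref{chain}, \eqref{off:heat}, \eqref{abelian} and Lemma~\ref{lem:W}(ii),
\begin{align*}
 K_\tau(\Phi Wv)
 &=\bigl(\tfrac12\nabla^2\Phi+Y\Phi\bigr)Wv
   -\sum_j(\partial_{\mu_j}\Phi+Z_j\Phi)D_jWv\\
 &=\kappa(\partial_\tau\Phi)Wv-\kappa\sum_j(\partial_{t_j}\Phi)D_jWv\\
 &=\kappa\,\partial_\tau(\Phi Wv)-\kappa\sum_j\partial_{t_j}(\Phi D_jWv).
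\end{align*}
By \eqref{off:z}, \eqref{abelian} and the translation invariance in
Lemma~\ref{lem:W}(i),
\[
 K_{z_a}(\Phi Wv)
 =\sum_T\sum_{p\in\bar T_a}(\partial_{\mu_p}\Phi+Z_p\Phi)W_Tf_Tv
 =\kappa\sum_T\sum_{p\in\bar T_a}\partial_{x_p}(\Phi W_T)f_Tv .
\]
The terms with $p=a$ add up to $\kappa\,\partial_{z_a}(\Phi Wv)$, and the others
to $-\kappa\sum_j\partial_{t_j}(\Phi G_{z_a,j})$.
\end{proof}

It remains to specify the cycles. Let $M=|J|$ and $dt=\bigwedge_jdt_j$. Consider
finite sums $\mathcal C=\sum_i\sigma_i\otimes\Phi_i$. Here $\sigma_i$ is a smooth
singular $M$-simplex in
\[
 \{\,t\in\C^J\mid x_p-x_q\notin\Lambda\text{ for all }p\ne q\,\},
\]
depending smoothly on $(z,\tau)$ in an open set, and $\Phi_i$ is a constant
multiple of a branch along $\sigma_i$ of a function \eqref{def:Phi}. For a period
$\omega=2\pi i\,m+\tau n$ with $m,n\in\Z^J$, and a simplex $\sigma$ of any
dimension, we identify
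\begin{equation}
 (\sigma+\omega)\otimes\Phi(t)\quad\text{with}\quad
 \sigma\otimes e^{-\sum_jn_j\gamma_j(H)}\,\Phi(t+\omega).
\label{glue}
\end{equation}
By Lemma~\ref{lem:W}(i), this is the identification which preserves the integrand
$\Phi\,Wv\,dt$. We call $\mathcal C$ a {\em family of cycles} if its boundary
vanishes modulo \eqref{glue}; cf.\ Section~6 of \cite{FV}. A flat family of cycles
with coefficients in the dual of the local system of the integrand, as in
\cite{KT}, is locally of this form. Its simplices can be taken independent of $H$,
since the space in which they lie does not depend on $H$.

\begin{thm}
\label{main}
Let $\kappa\ne0$, and let $\lambda_1,\dots,\lambda_N\in\h^*$ and the simple roots
$\gamma_j$ satisfy \eqref{neutral}. For every family of cycles $\mathcal C$, the
integral
\begin{equation}
 \Psi(z,\tau,H)=\int_{\mathcal C}\Phi\,Wv\,dt
 :=\sum_i\int_{\sigma_i}\Phi_i\sum_TW_T\,f_Tv\;dt
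\label{formula}
\end{equation}
takes values in the zero weight space of
$M_{\lambda_1}\otimes\dots\otimes M_{\lambda_N}$ and solves the KZB equations
\eqref{kzb-z} and \eqref{kzb-heat}.
\end{thm}

\begin{proof}
The weight is zero by \eqref{neutral}. Let $\iota_j$ be the contraction with
$\partial/\partial t_j$, and let $\partial t_j/\partial y$ be the velocity of a
point of a moving simplex $\sigma$. Lemma~\ref{exact} and Stokes' theorem give
\[
 (\kappa\,\partial_y-K_y)\int_\sigma\Phi\,Wv\,dt
 =\kappa\int_{\partial\sigma}\Phi\sum_j
  \Bigl(G_{y,j}+\frac{\partial t_j}{\partial y}\,Wv\Bigr)\iota_j\,dt .
\]
The expression in parentheses has the same multipliers as $W$. For $y=z_a$ this is
Lemma~\ref{lem:W}(i). For $y=\tau$, the shift $t_j\mapsto t_j+\tau$ replaces $D_j$
by $D_j-1$ and $\partial t_j/\partial\tau$ by $\partial t_j/\partial\tau+1$, and
the two changes cancel. So the boundary terms respect \eqref{glue}, and their sum
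over $\mathcal C$ vanishes. In the same way $\partial\Psi/\partial\bar y$ is a
vanishing sum of boundary terms, so $\Psi$ is holomorphic in $(z,\tau)$.
\end{proof}

\subsection{Comparison with the formula of Kuroki and Takebe}
\label{comparison}

The variables $z_a,t_j,q$ of \cite{KT} are our $e^{z_a},e^{t_j},e^\tau$. Its roots
$\alpha_{i_j}$ are our $\gamma_j$, and its weight $\mu$ is $\nu-\rho$, where $\rho$
is the half sum of the positive roots. Its theta function is
$\theta_{11}(e^x;e^\tau)=i\eta^3\theta(x)$, with $\eta$ the Dedekind function, and
its kernel is
\[
 w_c(e^t,e^x)\,d(e^t)=-F(t-x,c)\,dt .
\]
The polynomials $P_a$ of \cite{KT} are vectors in the dual Verma modules. Under the
contravariant pairing with $M_{\lambda_a}$, the number
$\jmath(e_{\gamma_{j_m}}\cdots e_{\gamma_{j_1}}P_a)$ is the value of $P_a$ on
$f_{j_1}\cdots f_{j_m}v_a$. Hence the two factors of the integrand in Theorem~3.12
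of \cite{KT} are
\begin{gather*}
 \psi^{\mathrm{gh}}
 =(-1)^Me^{\rho(H)}\langle Wv,\,P_1\otimes\dots\otimes P_N\rangle\,dt,\\
 \ell^0=e^{-\rho(H)}\,\Phi\,
 \prod_ae^{-z_a(\lambda_a|\lambda_a+2\rho)/2\kappa}.
\end{gather*}
For the second equality, note that the powers of $i\eta^3$ cancel by
\eqref{neutral}, that $(\mu_p|2\mu-\mu_p)=2(\nu|\mu_p)-(\mu_p|\mu_p+2\rho)$, and
that $(\mu_j|\mu_j+2\rho)=0$ because $\gamma_j$ is simple. The product over $a$
accounts exactly for the terms $c_2^{(a)}/2\kappa$ in the equations (II$'$) of
\cite{KT}. The tensors $\Omega(z,w)$ and $H(z,w)$ printed there are $-r(x)$ and
$-s(x)$, where $e^x=z/w$. Thus Theorem~\ref{main} is Theorem~3.12 of \cite{KT},
with the following two corrections.

\begin{rem}
First, $\rho_a^*$ in the equations (II$'$) and (III$'$) of \cite{KT} must be read
as the action on $M_{\lambda_a}$. The ordinary dual action differs from it by the
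Chevalley involution, which has the effect of replacing $H$ by $-H$ in the
equations. Second, the sign of $H(z,w)$ must be reversed. Both corrections are
forced by the case $M=0$, $N=2$, $\lambda_1=-\lambda_2$, in which $\Psi=\Phi v$.
There the equations reduce to \eqref{abelian}, whereas the printed signs would put
$-\partial_{\mu_p}$ and $-Y$ in place of $\partial_{\mu_p}$ and $Y$. The corrected
system \eqref{kzb-z}, \eqref{kzb-heat} is that of \cite{FV}, with
$H=-2\pi i\lambda$ and with $z_a,\tau$ rescaled by $2\pi i$.
\end{rem}

\section{Concluding remarks}

We have derived the integral formula from a single identity,
Proposition~\ref{key}. We end with a consequence and two questions.

\begin{enumerate}
\item
Critical level: Corollary~\ref{off-shell} does not contain $\kappa$. It shows that
if $t$ solves the Bethe equations $Z_j=(\nu|\gamma_j)$ for all $j\in J$, then
$K_{z_a}$ and $K_\tau$ multiply $e^{\nu(H)}Wv$ by $Z_a+(\nu|\lambda_a)$ and
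$Y+\frac12(\nu|\nu)$ respectively. Such eigenfunctions were obtained in \cite{FV}
and \cite{KT2}.

\item
Difference equations: Does Proposition~\ref{key} have an analogue for elliptic
quantum groups which would shorten the construction of solutions of the qKZB
equations in \cite{FTV}?

\item
Higher genus: We avoided the diagonals $t_j=t_k$ by using the translations of the
curve. What can replace them on a curve of higher genus?
\end{enumerate}

\appendix
\section{Theta functions}
\label{theta}

We normalize the odd theta function of the lattice $\Lambda=2\pi i\Z+\tau\Z$ as
\[
 \theta(x)=(e^{x/2}-e^{-x/2})\prod_{n\ge1}
 \frac{(1-e^{n\tau+x})(1-e^{n\tau-x})}{(1-e^{n\tau})^2}=x+O(x^3).
\]
Its zeros are simple and form $\Lambda$. It satisfies
$\theta(x+2\pi i)=-\theta(x)$ and $\theta(x+\tau)=-e^{-x-\tau/2}\theta(x)$. Put
\[
 \zeta(x)=\partial_x\log\theta(x),\quad
 \chi(x)=\partial_\tau\log\theta(x),\quad
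 F(x,c)=\frac{\theta(x+c)}{\theta(x)\theta(c)},\quad
 \dot F=\partial_cF .
\]
These four functions have period $2\pi i$ in $x$. The function $\zeta$ is odd,
$\chi$ is even, $F(-x,-c)=-F(x,c)$ and $\dot F(-x,-c)=\dot F(x,c)$. At $x=0$ the
functions $\zeta-1/x$, $F-1/x$, $\dot F$ and $\chi$ are regular, and $\chi(0)=0$.
The formula for $\theta(x+\tau)$ and its derivatives give
\begin{alignat}{2}
 \zeta(x+\tau)&=\zeta(x)-1,\qquad&
 \chi(x+\tau)&=\chi(x)-\zeta(x)+\tfrac12,
\label{shift:zeta}\\
 F(x+\tau,c)&=e^{-c}F(x,c),\qquad&
 \dot F(x+\tau,c)&=e^{-c}\bigl(\dot F(x,c)-F(x,c)\bigr).
\label{shift:F}
\end{alignat}
By Jacobi's triple product identity, $\theta(x)$ is a function of $\tau$ times
$\sum_{n\in\Z}(-1)^ne^{(n+1/2)^2\tau/2+(n+1/2)x}$. This series is killed by
$\partial_\tau-\frac12\partial_x^2$. Hence
$\frac12(\zeta^2+\zeta')-\chi=\theta''/2\theta-\chi$ is independent of $x$.

\begin{lem}
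\label{liouville}
Let $c\notin\Lambda$. An entire function with $\varphi(u+2\pi i)=\varphi(u)$ and
$\varphi(u+\tau)=e^{-c}\varphi(u)$ is zero.
\end{lem}

\begin{proof}
Write $\varphi(u)=\sum_{n\in\Z}\varphi_ne^{nu}$. Then
$(e^{n\tau}-e^{-c})\varphi_n=0$ for every $n$.
\end{proof}

Finally, we have the classical equation
\begin{equation}
 \partial_\tau F=\partial_x\partial_cF .
\label{heat:F}
\end{equation}
Indeed, the difference of the two sides is regular at $x=0$. Differentiating
\eqref{shift:F} shows that it has the same multipliers as $F$, so it is entire in
$x$ and Lemma~\ref{liouville} applies.

\end{document}
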